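\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\HH}{\mathcal H^{n-1}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Div}{div}

\title{\textbf{Sharp stability of multi-marginal optimal transport maps, uniformly in the number of marginals}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the barycentric quadratic cost and a source $\rho$ of bounded density, we prove that the multi-marginal optimal transport maps satisfy
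\[
\sum_{i=2}^N\lambda_i\|T_i-\tilde T_i\|_{L^2(\rho)}^4\le C\sum_{i=2}^N\lambda_iW_1(\mu_i,\tilde\mu_i),
\]
with $C$ independent of $N$ and of the target weights. In dimensions $n\ge2$, the best constant has order exactly $\lambda_1^{-1}\log(1/\lambda_1)$ as the source weight $\lambda_1$ tends to zero. This improves a theorem of Han and Zhu, which bounds the weighted first moment of the errors with a constant growing like $\sqrt N$. We also find the optimal weight dependence for single maps and for groups of maps. Finally, we extend the inequality to compactly supported measures on any complete Riemannian manifold, to approximately optimal plans and, with the corresponding sharp exponent, to a class of singular sources.
\end{abstract}

\tableofcontents

\section{Introduction}

We ask how stable multi-marginal optimal transport maps are when the marginals are numerous or their weights are small. Each map depends on all the targets. We show that, on weighted average, the maps are nevertheless as stable as independent Brenier maps. Two facts are responsible. The jumps of all the maps together are controlled by the jump of the barycenter, and each map has bounded variation regardless of its own weight.

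\paragraph{The barycentric problem.}
Let $N\ge3$ and $I=\{2,\dots,N\}$, and let $\lambda_1,\dots,\lambda_N>0$ have sum $1$. Write $\lambda_J=\sum_{i\in J}\lambda_i$ for $J\subseteq I$. Let $S,Y\subset\R^n$ be compact and $D=\diam(S\cup Y)$. The cost of a source point $x\in S$ and a target tuple $\xi=(\xi_i)_{i\in I}\in Y^I$ is
\begin{equation}\label{cost}
c(x,\xi)=\min_y\Big\{\frac{\lambda_1}2|x-y|^2+\sum_{i\in I}\frac{\lambda_i}2|\xi_i-y|^2\Big\}.
\end{equation}
Let $\rho\in\mathcal P(S)$ be absolutely continuous and $\mu_i\in\mathcal P(Y)$. By Gangbo and \'Swi\c ech \cite{GS}, the minimizer of $\int c\dd\gamma$ over the couplings $\gamma\in\Pi(\rho,\mu_2,\dots,\mu_N)$ is unique and is induced by maps $T=(T_i)_{i\in I}$. The map $B=\lambda_1\mathrm{Id}+\sum_{i\in I}\lambda_iT_i$ sends $\rho$ to the Wasserstein barycenter \cite{AC}. For a second tuple $\tilde\mu_i\in\mathcal P(Y)$ we write $\tilde T_i$, $\tilde B$ and
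\[
\delta=\sum_{i\in I}\lambda_iW_1(\mu_i,\tilde\mu_i).
\]

\paragraph{The two-mode estimate of Han and Zhu.}
Han and Zhu \cite{HZ} separate the external mode $B$ from the internal motion of the targets around it. Their Theorems 1.2 and 1.3 give
\begin{align}
\sum_{i\in I}\lambda_i\|T_i-\tilde T_i\|_{L^2(\rho)}&\le C\sqrt N\,\big(\delta^{1/2}+\|B-\tilde B\|_{L^2(\rho)}\big),\label{HZ1}\\
\sum_{i\in I}\lambda_i\|T_i-\tilde T_i\|_{L^2(\rho)}&\le C\sqrt N\,(\delta/\lambda_1)^{1/4}\qquad\text{if }\rho\in L^\infty.\label{HZ2}
\end{align}
The dependence on $N$ and $\lambda_1$ shown here is the one produced by their proofs. For a single map, the same proofs give the bound $C\lambda_i^{-1}(\delta/\lambda_1)^{1/4}$. They also show that the exponent $\frac14$ is optimal. To our knowledge, these are the best estimates available for this problem.

\paragraph{Main results.}
We begin with a two-mode estimate in which $N$ does not appear.

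\begin{theorem}\label{thm:two}
Let $\rho$ be absolutely continuous. For $1\le q\le2$,
\[
\Big\|\sum_{i\in I}\lambda_i|T_i-\tilde T_i|\Big\|_{L^q(\rho)}\le\sqrt{\pi n}\,\Big(2\sqrt{D\delta}+\|B-\tilde B\|_{L^q(\rho)}\Big).
\]
\end{theorem}

For $q=2$, moving the sum outside the norm costs at most $\sqrt{N-1}$ and returns \eqref{HZ1} up to a dimensional factor. Our main theorem strengthens \eqref{HZ2} in both the norm and the constant. Let $\omega_n$ be the volume of the unit ball.

\begin{theorem}\label{thm:main}
Let $\rho$ have bounded density and set $C_0=4\pi n^2\omega_nD^{n+3}\|\rho\|_{L^\infty}$. Then
\begin{equation}\label{strong}
\sum_{i\in I}\lambda_i\|T_i-\tilde T_i\|_{L^2(\rho)}^4\le C_0\,\frac{1+(n-1)\log(1/\lambda_1)}{\lambda_1}\,\delta .
\end{equation}
Moreover, for every nonempty $J\subseteq I$,
\begin{equation}\label{weak}
\Big(\frac1{\lambda_J}\sum_{i\in J}\lambda_i\|T_i-\tilde T_i\|_{L^2(\rho)}^2\Big)^2\le\frac{C_0\,\delta}{\lambda_1\lambda_J}.
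\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
Under the same assumptions,
\[
\sum_{i\in I}\lambda_i\|T_i-\tilde T_i\|_{L^2(\rho)}\le\Big(\frac{C_0\delta}{\lambda_1}\Big)^{1/4},\qquad
\|T_i-\tilde T_i\|_{L^2(\rho)}\le\Big(\frac{C_0\delta}{\lambda_1\lambda_i}\Big)^{1/4}.
\]
If $\lambda_i=\lambda_j$, then $\|T_i-T_j\|_{L^2(\rho)}\le(C_0W_1(\mu_i,\mu_j)/\lambda_1)^{1/4}$.
\end{corollary}

Thus the factor $\sqrt N$ in \eqref{HZ2} disappears, and the factor $\lambda_i^{-1}$ for one map becomes $\lambda_i^{-1/4}$. If only $\mu_i$ is perturbed, the bound for $T_i$ does not involve $\lambda_i$ at all. The last assertion replaces $\lambda_1^{-n/4}$ by $\lambda_1^{-1/4}$ in the quarter-H\"older branch of \cite[Corollary 1.8]{HZ}.

The weight factors in Theorem \ref{thm:main} are optimal, including the logarithm.

\begin{proposition}\label{prop:sharp}
Let $n\ge2$ and $Y=\overline B_2(0)$.
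\begin{itemize}
\item[\textup{(a)}] Let $\rho$ be uniform on the cube $[-\frac12,\frac12]\times[-1,0]\times[0,1]^{n-2}$. For every $N$, all weights and every nonempty $J\subseteq I$ with $\lambda_J\le\frac12$, there are targets with $\delta>0$ arbitrarily small and
\[
\|T_i-\tilde T_i\|_{L^2(\rho)}^4\ge\frac{\delta}{256\,\lambda_1\lambda_J}\qquad\text{for all }i\in J.
\]
\item[\textup{(b)}] There are a compactly supported source $\rho$ of bounded density and $c_0>0$ with the following property. For every sufficiently small $\lambda_1$, there are $N$, target weights and targets such that
\[
\sum_{i\in I}\lambda_i\|T_i-\tilde T_i\|_{L^2(\rho)}^4\ge c_0\,\frac{\log(1/\lambda_1)}{\lambda_1}\,\delta>0 .
\]
\end{itemize}
\end{proposition}

Letting $\lambda_J\to0$ in (a), with $\lambda_1$ fixed, shows that the fourth moment is the endpoint. For $r>4$, no estimate $(\sum_i\lambda_i\|T_i-\tilde T_i\|_{L^2(\rho)}^r)^{1/r}\le C\delta^{1/4}$ holds uniformly in the target weights. For equal weights $\lambda_i=1/N$, the best coefficient of $\delta^{1/4}$ in \eqref{HZ2} has order exactly $N^{1/4}$, whereas \eqref{HZ2} gives $N^{3/4}$.

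\paragraph{Comparison with two marginals.}
For Brenier maps, M\'erigot \cite{Mer} proved $\|T_\mu-T_{\tilde\mu}\|_{L^2(\rho)}^4\le CW_1(\mu,\tilde\mu)$, which is sharp by an example of Letrouit \cite{Let}. Inequality \eqref{strong} has the form one would get by averaging this bound over independent problems. Ford \cite{Ford} extended M\'erigot's theorem to plans and singular sources, building on \cite{CDM}. For uniform sources on convex bodies, and more generally for log-concave sources, the two-marginal exponent in $W_2$ is $\frac13$ \cite{OAI,WW}. Our optimality statements concern $W_1$ only.

The proof of Theorem \ref{thm:main} uses no two-marginal stability theorem. We interpolate the dual potentials and follow the interfaces between cells, as is done in semi-discrete transport, for instance in \cite{MDC}. In place of the one-coordinate variations of \cite{HZ}, we exchange arbitrary groups of coordinates. For tuples of zero defect, this exchange is the monotonicity criterion of Bartz, Bauschke, Phan and Wang \cite[Lemma 2.3]{BBPW}.

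\paragraph{Manifolds, singular sources and approximate plans.}
On a Riemannian manifold we use the cost \eqref{cost} with the geodesic distance $d$. Kim and Pass \cite{KP} obtained Monge solutions in this setting. A second argument gives the following quantitative result, in which we do not track the dependence on $\lambda_1$.

\begin{theorem}\label{thm:riem}
Let $M$ be a smooth, complete, connected Riemannian $n$-manifold without boundary, and let $S,Y\subseteq M$ be compact. Assume that $\lambda_1\ge\lambda_*>0$ and that $\rho\in\mathcal P(S)$ satisfies
\begin{equation}\label{growth}
\rho(B_r(x))\le C_\rho r^{n-1+\theta}\qquad(x\in M,\ r>0)
\end{equation}
for some $0<\theta\le1$. For all $\mu_i\in\mathcal P(Y)$, the optimal plan is unique and is induced by maps $T_i$. If $\tilde\mu_i\in\mathcal P(Y)$ and the cost of $\Gamma\in\Pi(\rho,\tilde\mu_2,\dots,\tilde\mu_N)$ is within $\epsilon$ of the minimum for these marginals, then
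\[
\sum_{i\in I}\lambda_i\Big(\int d^2(\xi_i,T_i(x))\dd\Gamma\Big)^{1+1/\theta}\le C(\delta+\epsilon).
\]
The constant depends only on $M,S,Y,\lambda_*,\theta$ and $C_\rho$.
\end{theorem}

For bounded densities, this gives $\sum_i\lambda_i\|d(T_i,\tilde T_i)\|_{L^2(\rho)}^4\le C\delta$. The power $1+1/\theta$ is optimal already in $\R^n$, $n\ge2$. Indeed, when all the targets coincide, each $T_i$ is the Brenier map, and the examples of \cite[Proposition 5.2]{Ford} apply.

\paragraph{Organization of the paper.}
Section \ref{sec:euclid} contains the Euclidean estimates and the proof of Proposition \ref{prop:sharp}(a). Section \ref{sec:riem} proves Theorem \ref{thm:riem}. The example for the logarithm is built in Appendix \ref{app}.

\section{Exchange of Coordinates and Stability Estimates}\label{sec:euclid}

\subsection{Contact tuples and the exchange inequality}

Put $z(\xi)=\sum_{i\in I}\lambda_i\xi_i$. For continuous functions $f=(f_i)_{i\in I}$ on $Y$ and $x\in\R^n$, define
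\[
\Theta_f(x,\xi)=\lambda_1\ip x{z(\xi)}+\tfrac12|z(\xi)|^2-\sum_{i\in I}\lambda_if_i(\xi_i),\qquad
R_f(x,\xi)=\max_{Y^I}\Theta_f(x,\cdot)-\Theta_f(x,\xi).
\]
We call $\xi$ a \emph{contact tuple} at $x$ if $R_f(x,\xi)=0$. The function $c+\Theta_f$ is a sum of functions of one variable each. Hence every Borel selection of contact tuples is optimal for its own marginals. The same holds if each $\xi_i$ ranges over its own compact set $Y_i$.

Conversely, Kantorovich duality \cite{Kel,GS} provides optimal $c$-conjugate potentials $\varphi_i$. They are $\lambda_iD$-Lipschitz, because $c$ is $\lambda_iD$-Lipschitz in $\xi_i$. With $f_i=\frac12|\cdot|^2-\varphi_i/\lambda_i$, the tuple $T(x)$ is a contact tuple for $\rho$-a.e.\ $x$. Define $\tilde f$ in the same way and set
\[
\Phi(\xi)=\sum_{i\in I}\lambda_i(f_i-\tilde f_i)(\xi_i),\qquad
\mathcal E=\int\big(\Phi(\tilde T)-\Phi(T)\big)\dd\rho .
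\]
Since $\Theta_{\tilde f}=\Theta_f+\Phi$ and $f_i-\tilde f_i$ is $2D$-Lipschitz,
\begin{equation}\label{energy}
\int\big(R_f(x,\tilde T(x))+R_{\tilde f}(x,T(x))\big)\dd\rho=\mathcal E\le2D\delta .
\end{equation}

\begin{lemma}\label{lem:exchange}
Let $f$ be any continuous tuple, let $\eta$ be a contact tuple at $x$, and let $\xi\in Y^I$. Write $\Delta_J=\sum_{i\in J}\lambda_i(\xi_i-\eta_i)$. For every $J\subseteq I$,
\[
\Big(\sum_{i\in J}\lambda_i|\xi_i-\eta_i|\Big)^2\le\pi n\big(\ip{\Delta_J}{\Delta_I}+2R_f(x,\xi)\big).
\]
\end{lemma}

\begin{proof}
Exchange the coordinates in $K\subseteq I$ between $\xi$ and $\eta$, and call the resulting tuples $\xi'$ and $\xi''$. In the sum of the two defects only the quadratic term changes, so
\[
0\le R_f(x,\xi')+R_f(x,\xi'')=R_f(x,\xi)+\ip{\Delta_K}{\Delta_I-\Delta_K}.
\]
Thus $|\Delta_K|^2\le\ip{\Delta_K}{\Delta_I}+R_f(x,\xi)$. Given $g\in\R^n$, apply this to $K=\{i\in J:\ip{\xi_i-\eta_i}g>0\}$ and to $J\setminus K$. We get
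\[
\sum_{i\in J}\lambda_i|\ip{\xi_i-\eta_i}g|=\ip{\Delta_K-\Delta_{J\setminus K}}g\le|g|\sqrt{2\big(\ip{\Delta_J}{\Delta_I}+2R_f(x,\xi)\big)}.
\]
Now average over a standard Gaussian $g$, using $\mathbb E|\ip ag|=\sqrt{2/\pi}\,|a|$ and $\mathbb E|g|\le\sqrt n$.
\end{proof}

In particular, two contact tuples at $x$ with the same value of $z$ coincide. For a contact tuple $\xi$, the vector $\lambda_1z(\xi)$ is a subgradient at $x$ of the convex function $\max_\eta\Theta_f(\cdot,\eta)$. The contact tuple is therefore unique for Lebesgue-a.e.\ $x$.

\subsection{Moving interfaces for a finite target set}\label{sec:finite}

Translate so that $S\cup Y\subseteq\Omega:=\overline B_D(0)$. In this subsection $Y$ is finite and $f,\tilde f$ are arbitrary. We denote their contact maps by $T,\tilde T$ and define $\Phi,\mathcal E$ as above. Fix a Borel density for $\rho$ that vanishes off $S$ and is everywhere at most $\|\rho\|_{L^\infty}$.

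We use two elementary facts. First, consider the maximum of finitely many distinct affine functions on $\R^m$. Call the set where a given one is maximal a \emph{cell} if it has nonempty interior. The cells are convex polyhedra that cover $\R^m$ and have disjoint interiors. Any three of them meet in dimension at most $m-2$. Second, if $V:\R^n\to\Omega$ has nonnegative distributional divergence, then testing with radial cutoffs gives
\begin{equation}\label{div}
(\Div V)(\Omega)\le n\omega_nD^n .
\end{equation}

Let $f^t=(1-t)f+t\tilde f$, with contact map $T^t$. The functions $\Theta_{f^t}(x,\xi)=\Theta_f(x,\xi)+t\Phi(\xi)$ are affine in $(x,t)\in\R^{n+1}$. By Lemma \ref{lem:exchange}, different tuples that are maximal at a common point have different values of $z$, so the first fact applies.

An \emph{interface} is an unordered pair $\{\xi,\eta\}$ of distinct tuples whose cells meet. Let $F^t\subset\R^n$ be the slice of their intersection at time $t$. To each interface we attach the numbers
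\[
b=|z(\xi)-z(\eta)|>0,\qquad \ell_i=|\xi_i-\eta_i|,\qquad a_i=\frac{\ip{\xi_i-\eta_i}{z(\xi)-z(\eta)}}b,
\]
\[
v=\frac{|\Phi(\xi)-\Phi(\eta)|}{\lambda_1b},\qquad \sigma=\int_0^1\!\!\int_{F^t}\rho\dd\HH\dd t .
\]
The set $F^t$ lies in a hyperplane that is normal to $z(\xi)-z(\eta)$ and moves with speed $v$. So $\ell_i$ is the size of the jump of $T_i^t$, and $a_i$ is its normal component. Lemma \ref{lem:exchange} gives
\begin{equation}\label{jump}
0\le a_i\le\ell_i,\qquad\Big(\sum_{i\in J}\lambda_i\ell_i\Big)^2\le\pi n\,b\sum_{i\in J}\lambda_ia_i\quad(J\subseteq I).
\end{equation}
We write $\sum_F$ for the sum over all interfaces.

\begin{lemma}\label{lem:motion}
We have $\|T_i-\tilde T_i\|_{L^1(\rho)}\le\sum_F\sigma v\ell_i$ and $\mathcal E=\lambda_1\sum_F\sigma bv^2$.
\end{lemma}

\begin{proof}
By Fubini's theorem, the set $\bigcup_{0\le t\le1}F^t$ swept by an interface has $\rho$-measure $\sigma v$. For a.e.\ $x$, the segment $\{x\}\times[0,1]$ avoids all intersections of three cells and all interfaces with $v=0$, and the contact tuples at its endpoints are unique. For such $x$, the tuple $T^t(x)$ passes from $T(x)$ to $\tilde T(x)$ by exactly one jump for each interface that sweeps $x$. This jump moves the $i$th coordinate by $\ell_i$. It increases $\Phi$ by $\lambda_1bv$, since $\Phi(T^t(x))$ is the slope of a convex function of $t$. Summing the jumps and integrating in $x$ proves both claims.
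\end{proof}

\begin{lemma}\label{lem:BV}
With $A=n\omega_nD^n\|\rho\|_{L^\infty}$, every $i\in I$ satisfies
\[
\sum_F\sigma a_i\le A,\qquad\sum_F\sigma\ell_i\le\lambda_1^{1-n}A .
\]
\end{lemma}

\begin{proof}
For all but finitely many $t$, the nonempty slices of the cells form a polyhedral partition of $\R^n$, and the sets $F^t$ overlap in $\HH$-null sets. Fix such a $t$. Then $\Div T_i^t=\sum_Fa_i\,\HH|_{F^t}\ge0$. The first bound follows from \eqref{div} by integration in $t$.

For the second bound, set
\[
\mathcal B(x)=\lambda_1x+\conv\{z(\xi):\xi\text{ is a contact tuple of }f^t\text{ at }x\}.
\]
The set $\mathcal B(S)$ is a compact subset of $\Omega$. If $y\in\mathcal B(x)$ and $y'\in\mathcal B(x')$, monotonicity of subgradients gives $\ip{y-y'}{x-x'}\ge\lambda_1|x-x'|^2$. Hence the inverse $P:\mathcal B(S)\to S$ is single-valued and $\lambda_1^{-1}$-Lipschitz.

Let $L_p$ denote the cells of $g(y)=\max_{p\in Y}\{\ip yp-f_i^t(p)\}$. Let $\xi$ be a contact tuple at $x$ and $y=\lambda_1x+z(\xi)$. Replacing $\xi_i$ by $p$ cannot increase $\Theta_{f^t}$, which means
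\[
\ip y{\xi_i}-f_i^t(\xi_i)\ge\ip yp-f_i^t(p)+\tfrac{\lambda_i}2|p-\xi_i|^2 .
\]
So $y$ is an interior point of $L_{\xi_i}$.

Now let $x\in F^t\cap S$ for the interface $\{\xi,\eta\}$. The segment from $\lambda_1x+z(\xi)$ to $\lambda_1x+z(\eta)$ lies in $\mathcal B(x)$ and joins $L_{\xi_i}$ to $L_{\eta_i}$. These two cells are therefore linked by a chain of distinct cells in which consecutive ones meet on the segment. By the triangle inequality,
\[
\ell_i\le\sum_{\{p,p'\}}|p-p'|\,\mathbf 1_{P(L_p\cap L_{p'}\cap\mathcal B(S))}(x).
\]
Integrate with respect to $\HH$, use the Lipschitz bound for $P$, and apply \eqref{div} to $\nabla g$:
\[
\sum_F\ell_i\,\HH(F^t\cap S)\le\lambda_1^{1-n}\sum_{\{p,p'\}}|p-p'|\,\HH(L_p\cap L_{p'}\cap\Omega)=\lambda_1^{1-n}\Delta g(\Omega)\le\lambda_1^{1-n}n\omega_nD^n .
\]
Integration in $t$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:two}}

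Apply Lemma \ref{lem:exchange} with $J=I$, $\eta=T(x)$ and $\xi=\tilde T(x)$. For $\rho$-a.e.\ $x$,
\[
\sum_{i\in I}\lambda_i|T_i-\tilde T_i|\le\sqrt{\pi n}\,\Big(|B-\tilde B|+\sqrt{2R_f(x,\tilde T)}\Big).
\]
By \eqref{energy}, the last square root has $L^q(\rho)$ norm at most $2\sqrt{D\delta}$ for $q\le2$. \qed

\subsection{Proof of Theorem \ref{thm:main}}

Write $e_i=\|T_i-\tilde T_i\|_{L^1(\rho)}$ and $\tau=\lambda_1^{n-1}$. We prove
\begin{equation}\label{L1}
\Big(\sum_{i\in J}\lambda_ie_i\Big)^2\le\frac{\pi nA\lambda_J}{\lambda_1}\,\mathcal E,\qquad
\sum_{i\in I}\lambda_ie_i^2\le\frac{2\pi nA\,(1+\log(1/\tau))}{\lambda_1}\,\mathcal E .
\end{equation}
The theorem then follows from \eqref{energy} and $\|T_i-\tilde T_i\|_{L^2(\rho)}^2\le De_i$. We first work in the setting of \S\ref{sec:finite}.

\medskip\noindent\textbf{Estimate for a group of maps.}
By Lemma \ref{lem:motion}, \eqref{jump} and Cauchy--Schwarz,
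\[
\Big(\sum_{i\in J}\lambda_ie_i\Big)^2\le\Big(\sum_F\sigma v\sum_{i\in J}\lambda_i\ell_i\Big)^2\le\pi n\Big(\sum_F\sigma bv^2\Big)\Big(\sum_{i\in J}\lambda_i\sum_F\sigma a_i\Big).
\]
The first bracket on the right equals $\mathcal E/\lambda_1$. The second is at most $\lambda_JA$ by Lemma \ref{lem:BV}.

\medskip\noindent\textbf{Estimate of the sum of squares.}
Put $w_i=\max\{a_i,\tau\ell_i\}$. Lemma \ref{lem:BV} gives $\sum_F\sigma w_i\le2A$. Omitting the terms with $\ell_i=0$, Cauchy--Schwarz yields
\begin{equation}\label{CS}
e_i^2\le2A\sum_F\sigma v^2\,\frac{\ell_i^2}{w_i}.
\end{equation}
Fix an interface and let $m(s)=\sum_{i:\,a_i\le s\ell_i}\lambda_i\ell_i$. Applying \eqref{jump} to this set of indices gives $m(s)^2\le\pi nb\,s\,m(s)$, that is, $m(s)\le\pi nbs$. Therefore
\[
\sum_{i\in I}\lambda_i\frac{\ell_i^2}{w_i}=m(1)+\int_\tau^1\frac{m(s)}{s^2}\dd s\le\pi nb\,\big(1+\log(1/\tau)\big).
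\]
Together with \eqref{CS} and Lemma \ref{lem:motion}, this proves the second inequality in \eqref{L1}.

\medskip\noindent\textbf{General target sets.}
Restrict the optimal potentials $f,\tilde f$ to increasing finite sets $Y_k$ whose union is dense in $Y$, and keep $D$ fixed. The corresponding contact maps satisfy \eqref{L1}. By continuity, every limit point of contact tuples for $Y_k$ at $x$ is a contact tuple for $Y$ at $x$. The latter is unique a.e., so the contact maps converge $\rho$-a.e.\ to $T$ and $\tilde T$. Both sides of \eqref{L1} pass to the limit by dominated convergence. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
The first two bounds follow from \eqref{weak} with $J=I$ and Cauchy--Schwarz, and with $J=\{i\}$. For the last, let the perturbation exchange $\mu_i$ and $\mu_j$, as in \cite{HZ}. This exchanges $T_i$ and $T_j$. Now take $J=\{i,j\}$, for which $\delta=\lambda_JW_1(\mu_i,\mu_j)$.
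\end{proof}

\subsection{Optimality of the weight factors}

As in \cite{Let,HZ}, we move an atom of small mass sideways. Here its interaction with the other targets amplifies the effect by $1/\lambda_1$. We write $x_1,x_2$ for Cartesian coordinates and $\mathbf e_1,\mathbf e_2$ for basis vectors.

\begin{proof}[Proof of Proposition \ref{prop:sharp}(a)]
Let $a=\lambda_J$, $b=\lambda_{I\setminus J}$, $0<\epsilon<\lambda_1/4$ and $p=\mathbf e_2+\epsilon\mathbf e_1$. For $i\in J$ take $Y_i=\{0,p\}$, with $f_i(0)=0$ and $f_i(p)=a|p|^2/2$. For $i\in I\setminus J$ take $Y_i=\{\pm\mathbf e_1\}$, with $f_i(\pm\mathbf e_1)=\pm\lambda_1\vartheta$. Write $z(\xi)=a\chi p+b\varsigma\mathbf e_1$, where $\chi\in[0,1]$ and $\varsigma\in[-1,1]$. If $J=I$, the terms with $\varsigma$ are absent. Then
\[
\Theta_f=a\chi\big(\lambda_1x_2+\epsilon(\lambda_1x_1+b\varsigma)\big)+\lambda_1b\varsigma(x_1-\vartheta)+\tfrac12a^2|p|^2(\chi^2-\chi)+\tfrac12b^2\varsigma^2 .
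\]
By strict convexity in each variable, maximizers have $\chi\in\{0,1\}$ and $\varsigma=\pm1$. Almost everywhere,
\[
\varsigma=\operatorname{sign}(x_1-\vartheta+a\epsilon\chi/\lambda_1),\qquad\chi=1\iff-x_2<\epsilon(x_1+b\varsigma/\lambda_1).
\]
By continuity, some $\vartheta\in[0,a\epsilon/\lambda_1]$ gives each value of $\varsigma$ mass $\frac12$. For this choice, $\varsigma=\operatorname{sign}x_1$ when $|x_1|\ge\frac14$. Put $w=\epsilon(1-a)/\lambda_1$. The set $\{\chi=1\}$ has mass at most $w$. It contains $\{x_1\ge\frac14,\ -x_2<w/4\}$ and misses $\{x_1\le-\frac14\}$.

Let $\mu_i$ be the marginals of this contact map $T$. Obtain $\tilde\mu_i$ and $\tilde T$ by reflecting the whole configuration in $\{x_1=0\}$. The marginals outside $J$ do not change, and $p$ moves by $2\epsilon\le4\lambda_1w$. Hence $0<\delta\le4a\lambda_1w^2$. For $i\in J$, exactly one of $T_i,\tilde T_i$ vanishes on a set of mass at least $w/8$. So $\|T_i-\tilde T_i\|_{L^2(\rho)}^4\ge w^2/64\ge\delta/(256a\lambda_1)$.
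\end{proof}

\section{Extension to Riemannian Manifolds}\label{sec:riem}

Until \S\ref{sec:end}, $M$ is compact. Constants depend only on $M,\lambda_*,\theta$ and $C_\rho$. Lemma \ref{lem:internal} will play the role of the exchange inequality, and Lemma \ref{lem:osc} that of the bound on the total size of the jumps.

\subsection{Velocities and defects}

Embed $M$ isometrically in a Euclidean space, so that tangent vectors at different points can be subtracted. The exponential map is Lipschitz on $\{(y,v):|v|\le\diam M\}$. A \emph{velocity from $y$ to $p$} is a vector $v\in T_yM$ with $\exp_yv=p$ and $|v|=d(y,p)$.

We need two facts about $Q=d^2/2$, both found in \cite{CMS}. The first is uniform semiconcavity: there is $\Lambda>0$ such that every velocity $v$ from $y$ to $p$ satisfies
\begin{equation}\label{semi}
Q(\exp_yh,p)\le Q(y,p)-\ip vh+\Lambda|h|^2\qquad(h\in T_yM).
\end{equation}
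The second is \cite[Proposition 2.5]{CMS}: if $y$ is in the cut locus of $x$, then
\begin{equation}\label{cut}
\frac{Q(x,\exp_yh)+Q(x,\exp_y(-h))-2Q(x,y)}{|h|^2}
\end{equation}
is not bounded below for $0<|h|<1$.

Fix continuous functions $\varphi_i$ on $M$, $i\in I$, and define
\begin{align*}
\psi_i(y)&=\min_p\{Q(y,p)-\varphi_i(p)\},& r_i(y,p)&=Q(y,p)-\varphi_i(p)-\psi_i(y)\ge0,\\
u(x)&=\min_y\Big\{\lambda_1Q(x,y)+\sum_{i\in I}\lambda_i\psi_i(y)\Big\},& G(x,y)&=\lambda_1Q(x,y)+\sum_{i\in I}\lambda_i\psi_i(y)-u(x)\ge0.
\end{align*}
Put $E(x,y,\xi)=G(x,y)+\sum_{i\in I}\lambda_ir_i(y,\xi_i)$. The Kantorovich defect is
\[
R(x,\xi):=c(x,\xi)-u(x)-\sum_{i\in I}\lambda_i\varphi_i(\xi_i)=\min_yE(x,y,\xi).
\]
Choose a Borel map $T$ with $R(x,T(x))=0$ for all $x$.

For $i\in I$, let $V_i(y)$ be the convex hull of the velocities from $y$ to the zeros of $r_i(y,\cdot)$. Let $V_1(x)$ be the convex hull of the velocities from $x$ to the zeros of $G(x,\cdot)$, and put $\psi_1=u/\lambda_1$. The maps $V_i$ have compact graphs. By \eqref{semi},
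\begin{equation}\label{super}
\psi_i(\exp_yh)\le\psi_i(y)-\ip vh+\Lambda|h|^2\qquad(v\in V_i(y),\ 1\le i\le N).
\end{equation}
Applying this at both ends of a short geodesic shows that the directional derivative of $\psi_i$ at $y$ along $h$ is $-\max_{v\in V_i(y)}\ip vh$.

For $Z\subseteq M$, let $\osc_i(Z)$ be the diameter of $\{(y,v):y\in Z,\ v\in V_i(y)\}$. Since $\exp$ is Lipschitz,
\begin{equation}\label{osc-dist}
d(p,p')\le C\osc_i(Z)\quad\text{if }r_i(y,p)=r_i(y',p')=0\text{ for some }y,y'\in Z.
\end{equation}

\begin{lemma}\label{lem:pack}
If $0<s\le1$ and $\mathcal N\subset M$ is $s$-separated, then $\sum_{a\in\mathcal N}\osc_i(\overline B_{2s}(a))\le Cs^{1-n}$ for $1\le i\le N$.
\end{lemma}

\begin{proof}
This is the oscillation estimate of \cite{CDM,Ford}, read in charts. We may assume that $s$ is small. In each coordinate ball of a fixed finite atlas, \eqref{super} shows that $g(y)=C|y|^2-\psi_i(y)$ is convex and uniformly Lipschitz, and that $2Cy+v^\flat\in\partial g(y)$ for $v\in V_i(y)$. Convex functions satisfy
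\[
\diam\partial g(\overline B_r(a))\le C_nr^{1-n}\Delta g(B_{2r}(a));
\]
see the proof of \cite[Theorem 2.2]{Ford}, the case $n=1$ being immediate. Thus $\osc_i(\overline B_{2s}(a))\le Cs+Cs^{1-n}\Delta g(B_{Cs}(a))$. There are at most $Cs^{-n}$ such balls, they have bounded overlap, and $\Delta g$ has uniformly bounded mass on compact subsets of the chart.
\end{proof}

\begin{lemma}\label{lem:internal}
Let $x,y\in M$ and $\xi,\eta\in M^I$, with $r_i(y,\eta_i)=0$ for all $i$. Then
\begin{align}
\sum_{i\in I}\lambda_id(\xi_i,\eta_i)&\le C\sqrt{E(x,y,\xi)},\label{int1}\\
s\,d(\xi_i,\eta_i)&\le C\big(r_i(y,\xi_i)+s^2+s\osc_i(\overline B_s(y))\big)\qquad(0<s\le1).\label{int2}
\end{align}
\end{lemma}

\begin{proof}
Let $v_1,v_i,w_i$ be velocities from $y$ to $x,\eta_i,\xi_i$, and write $r_i=r_i(y,\xi_i)$. It suffices to bound $|w_i-v_i|$ in place of $d(\xi_i,\eta_i)$. Using both $\eta_i$ and $\xi_i$ as competitors, \eqref{semi} gives
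\begin{equation}\label{two-comp}
\psi_i(\exp_yh)\le\psi_i(y)+r_i-\ip{v_i}h-\ip{w_i-v_i}h_++\Lambda|h|^2 .
\end{equation}
Consequently,
\[
0\le G(x,\exp_yh)\le E(x,y,\xi)-\sum_{i=1}^N\lambda_i\ip{v_i}h-\sum_{i\in I}\lambda_i\ip{w_i-v_i}h_++\Lambda|h|^2 .
\]
Averaging over $|h|=t$ removes the linear term and gives $t\sum_i\lambda_i|w_i-v_i|\le C(E+t^2)$. Optimizing in $t$ proves \eqref{int1}.

For \eqref{int2} we follow \cite[Lemma 2.4]{Ford}. Take $h$ of length $s$ in the direction of $w_i-v_i$. Apply \eqref{super} at $\exp_yh$ along the reversed geodesic. Parallel transport changes bounded vectors by $O(s)$, so
\[
\psi_i(y)\le\psi_i(\exp_yh)+\ip{v_i}h+s\osc_i(\overline B_s(y))+Cs^2 .
\]
Add this to \eqref{two-comp}.
\end{proof}

\subsection{Oscillation of the individual maps}

Set $\mathcal B(x)=\exp_xV_1(x)$. The Lipschitz dependence of a source point on its barycenter is known; see \cite{KP2}. We need it also for the points added by taking convex hulls.

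\begin{lemma}\label{lem:lip}
There is $\epsilon_0>0$ with the following property. If $V_1(x)$ and $V_1(x')$ have diameter at most $\epsilon_0$, then $d(x,x')\le Cd(y,y')$ for all $y\in\mathcal B(x)$ and $y'\in\mathcal B(x')$.
\end{lemma}

\begin{proof}
Suppose first that $G(x,y)=0$, and choose $v_i\in V_i(y)$ for $i\in I$. For any $x'\in M$ and any velocity $v'$ from $y$ to $x'$,
\[
0\le G(x',\exp_yh)\le G(x',y)-\Big\langle\lambda_1v'+\sum_{i\in I}\lambda_iv_i,h\Big\rangle+\Lambda|h|^2 .
\]
Thus $|\lambda_1v'+\sum_i\lambda_iv_i|^2\le4\Lambda G(x',y)$. Taking $x'=x$ shows that $\sum_i\lambda_iv_i=-\lambda_1v$, where $v$ is a velocity from $y$ to $x$. Since $d(x,x')\le C|v-v'|$, there is a constant $\kappa>0$ with
\begin{equation}\label{detach}
G(x',y)\ge2\kappa\,d(x,x')^2\qquad(x'\in M).
\end{equation}
Moreover, \eqref{super} and the minimality of $y$ bound the quotient \eqref{cut} below by $-2\Lambda/\lambda_*$. The pairs $(x,y)$ with this lower bound form a compact set that avoids the cut locus and depends only on $M$ and $\lambda_*$. So there is a constant $r>0$ such that $Q$ is smooth, with uniform bounds, on $\overline B_{2r}(x)\times\overline B_{2r}(y)$ whenever $G(x,y)=0$.

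Now let $\diam V_1(x)\le\epsilon_0$ and $y=\exp_xw\in\mathcal B(x)$. Write $w=\sum_jt_jw_j$ as a convex combination of velocities from $x$ to zeros $y_j$ of $G(x,\cdot)$. For small $\epsilon_0$, the vector $w$ lies in the injectivity domain at $x$, and $d(y,y_j)\le C\epsilon_0\le r$. Consider
\[
H(x')=Q(x',y)-Q(x,y)-\sum_jt_j\big(Q(x',y_j)-Q(x,y_j)\big).
\]
We have $H(x)=0$ and $\nabla H(x)=-w+\sum_jt_jw_j=0$. The Hessian of $H$ is $O(\epsilon_0)$ on $B_r(x)$, and $|H|\le C\epsilon_0$ on $M$. Hence $|H(x')|\le C\epsilon_0d(x,x')^2$ everywhere. For small $\epsilon_0$, \eqref{detach} gives
\[
G(x',y)-G(x,y)=\sum_jt_jG(x',y_j)+\lambda_1H(x')\ge\kappa\,d(x,x')^2 .
\]
Adding the corresponding inequality for $(x',y')$, we obtain
\[
2\kappa\,d(x,x')^2\le\lambda_1\big[Q(x',y)-Q(x,y)+Q(x,y')-Q(x',y')\big]\le Cd(x,x')\,d(y,y').
\]
The last step uses smoothness if both distances are at most $r$. Otherwise it uses that the bracket is at most $C\min\{d(x,x'),d(y,y')\}$.
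\end{proof}

Write $Z^s$ for the closed $s$-neighborhood of a set $Z$.

\begin{lemma}\label{lem:osc}
For $i\in I$ and $0<s\le1$, there is a Borel function $O_i(\cdot,s)$ such that
\[
\osc_i\big(\mathcal B(\overline B_s(x))^s\big)\le O_i(x,s),\qquad\int O_i(x,s)\dd\rho(x)\le Cs^\theta .
\]
\end{lemma}

\begin{proof}
Take a maximal $s$-separated set $\mathcal N$. Put $Z_a=\mathcal B(\overline B_{2s}(a))$ and
\[
O_i(\cdot,s)=\sum_{a\in\mathcal N}\osc_i(Z_a^s)\,\mathbf 1_{\overline B_s(a)}.
\]
The first claim is clear. By \eqref{growth}, it remains to show that $\sum_a\osc_i(Z_a^s)\le Cs^{1-n}$.

Call $a$ good if $\osc_1(\overline B_{2s}(a))\le\epsilon_0$. By Lemma \ref{lem:pack}, at most $Cs^{1-n}$ points are not good, and each of them contributes at most $C$.

For good $a$, let $\mathcal N_a$ be the set of $b\in\mathcal N$ for which $\overline B_s(b)$ meets $Z_a$. The set $Z_a$ is connected, because $V_1$ has compact graph and convex values. The balls $\overline B_{2s}(b)$, $b\in\mathcal N_a$, therefore have a connected intersection graph. They also cover $Z_a^s$. Hence
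\[
\osc_i(Z_a^s)\le\sum_{b\in\mathcal N_a}\osc_i(\overline B_{2s}(b)).
\]
If $a,a'$ are good and $\mathcal N_a\cap\mathcal N_{a'}\ne\emptyset$, then Lemma \ref{lem:lip} gives $d(a,a')\le Cs$. So each $b$ is counted a bounded number of times, and Lemma \ref{lem:pack} concludes the proof.
\end{proof}

\subsection{Coercivity with a separate scale for each map}

\begin{proposition}\label{prop:point}
For all $x\in M$, $\xi\in M^I$ and dyadic numbers $s_i\in\{1,\frac12,\frac14,\dots\}$,
\[
\sum_{i\in I}\lambda_is_i\,d(\xi_i,T_i(x))\le CR(x,\xi)+C\sum_{i\in I}\lambda_is_i\big(O_i(x,s_i)+s_i\big).
\]
\end{proposition}

\begin{proof}
Write $R_0=R(x,\xi)$. There is $y\in\mathcal B(x)$ with $r_i(y,T_i(x))=0$ for all $i$. If $R_0=0$, the same is true of $\xi$, and \eqref{osc-dist} gives the claim. Assume $R_0>0$.

\medskip\noindent\textbf{Step 1: a comparison point at each scale.}
We use a penalization in the manner of Ekeland \cite{Ek}. For dyadic $s$, put
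\[
m(s)=\min_{\overline B_s(x)}R(\cdot,\xi),\qquad k_s=\frac2s\big(m(s/2)-m(s)\big)+s .
\]
Let $a$ attain $m(s/2)$, and let $x_s$ minimize $R(\cdot,\xi)+k_sd(\cdot,a)$ on $\overline B_s(x)$. At distance $s$ from $x$, this function is at least $m(s)+k_ss/2>m(s/2)$. Hence $d(x_s,x)<s$. It follows that $R(x_s,\xi)\le R_0$ and that
\[
R(\exp_{x_s}h,\xi)\ge R(x_s,\xi)-k_s|h|\qquad\text{for small }h.
\]
Let $y'$ minimize $E(x_s,\cdot,\xi)$, and let $w'$ be a velocity from $x_s$ to $y'$. Bound $c(\cdot,\xi)$ from above by using $y'$ and \eqref{semi}, and use the directional derivative of $u$. This gives
\[
\lambda_1\max_{w\in V_1(x_s)}\ip{w-w'}h\ge-k_s|h|\qquad\text{for all }h.
\]
Since $V_1(x_s)$ is compact and convex, it contains some $w$ with $|w-w'|\le k_s/\lambda_1$. Then $y_s=\exp_{x_s}w$ belongs to $\mathcal B(\overline B_s(x))$, and $d(y_s,y')\le Ck_s$. Apply \eqref{semi} to $E(x_s,\cdot,\xi)$ at $y'$. The linear term vanishes by minimality, so
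\begin{equation}\label{Es}
E(x_s,y_s,\xi)\le R_0+Ck_s^2 .
\end{equation}
Choose $\eta_i^s$ with $r_i(y_s,\eta_i^s)=0$. By \eqref{osc-dist},
\begin{equation}\label{near}
d(\eta_i^s,T_i(x))\le CO_i(x,s_i)\qquad\text{whenever }s\le s_i .
\end{equation}

\medskip\noindent\textbf{Step 2: the indices with $s_i\le\sqrt{R_0}$.}
Group these indices by the value of $s_i$, and use \eqref{int1} and \eqref{Es} for each group:
\[
\sum_{s_i\le\sqrt{R_0}}\lambda_is_i\,d(\xi_i,\eta_i^{s_i})\le C\sum_{\text{dyadic }s\le\sqrt{R_0}}s\big(\sqrt{R_0}+k_s\big)\le CR_0 .
\]
The last step holds because the differences $m(s/2)-m(s)$ telescope to at most $R_0$.

\medskip\noindent\textbf{Step 3: the indices with $s_i>\sqrt{R_0}$.}
If there are any, take the dyadic $s\in(\frac12\sqrt{R_0},\sqrt{R_0}]$. Then $k_s\le5\sqrt{R_0}$, so \eqref{Es} gives $\sum_i\lambda_ir_i(y_s,\xi_i)\le CR_0$. Also $\osc_i(\overline B_{s_i}(y_s))\le O_i(x,s_i)$. By \eqref{int2},
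\[
\sum_{s_i>\sqrt{R_0}}\lambda_is_i\,d(\xi_i,\eta_i^s)\le CR_0+C\sum_{i\in I}\lambda_is_i\big(s_i+O_i(x,s_i)\big).
\]
Steps 2 and 3, together with \eqref{near}, prove the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{thm:riem}}\label{sec:end}

We first reduce to compact $M$. Let $S\cup Y\subseteq\overline B_D(o)$. All minimizers in \eqref{cost} lie in $\overline B_{2D}(o)$, and minimizing geodesics between points of this ball stay in $\overline B_{4D}(o)$. If $M$ is not compact, double a compact smooth domain whose interior contains $\overline B_{5D}(o)$, and extend the metric from that ball to the double. The transport problems and $\delta$ are unchanged, and \eqref{growth} persists with another constant.

Let $(u,\lambda_2\varphi_2,\dots,\lambda_N\varphi_N)$ be optimal $c$-conjugate potentials for $(\rho,\mu_2,\dots,\mu_N)$. For any plan $\Gamma$ with first marginal $\rho$, put $e_i=\int d(\xi_i,T_i(x))\dd\Gamma$. Proposition \ref{prop:point} and Lemma \ref{lem:osc} give
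\[
\sum_{i\in I}\lambda_is_ie_i\le C\int R\dd\Gamma+C_1\sum_{i\in I}\lambda_is_i^{1+\theta},
\]
where we may take $C_1\ge\diam M$. Let $s_i$ be the largest dyadic number with $2C_1s_i^\theta\le e_i$; if $e_i=0$, let $s_i\to0$. Absorbing the last sum yields
\begin{equation}\label{coercive}
\sum_{i\in I}\lambda_ie_i^{1+1/\theta}\le C\int R\dd\Gamma .
\end{equation}
An optimal plan $\gamma$ for the reference marginals has $\int R\dd\gamma=0$. So $\gamma=(\mathrm{Id},T)_\#\rho$, which proves the first assertion.

Now let $\Gamma$ be as in the theorem, and let $\tilde\varphi_i,\tilde R$ belong to the perturbed problem. Then $\int\tilde R\dd\Gamma\le\epsilon$. By conjugacy, $\varphi_i$ and $\tilde\varphi_i$ are $(\diam M)$-Lipschitz. Therefore
\[
\int R\dd\Gamma\le\epsilon+\int(R-\tilde R)\dd(\Gamma-\gamma)=\epsilon+\sum_{i\in I}\lambda_i\int(\tilde\varphi_i-\varphi_i)\dd(\tilde\mu_i-\mu_i)\le\epsilon+2\delta\diam M .
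\]
Combine this with \eqref{coercive} and $d^2\le(\diam M)\,d$. \qed

\appendix
\section{A construction for the logarithmic factor}\label{app}

We prove Proposition \ref{prop:sharp}(b) by making $L\asymp\log(1/\lambda_1)$ disjoint groups of maps saturate \eqref{weak} at the same time. The $j$th group has weight of order $4^{-j}$, and each of its maps has $2^j$ large, almost tangential jumps. The marginal constraints force all the corresponding interfaces to move together. All targets lie in the plane spanned by $\mathbf e_1,\mathbf e_2$.

\begin{proof}[Proof of Proposition \ref{prop:sharp}(b)]
\textbf{Step 1: a chain of tuples.}
Let $L\ge1$, $K=2^L$ and $\beta=2^{-7}$. For each level $j=1,\dots,L$, split $\{1,\dots,K\}$ into consecutive blocks $Q$ of length $2^j$. To each block attach two indices $(Q,\pm)$, each of weight $\alpha_{(Q,\pm)}=\beta2^{-j}/K$. Level $j$ then has total weight $2\beta4^{-j}$. Add an index $\circ$ whose weight $\alpha_\circ$ brings the total to $1$. Call this index set $I_0$.

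For $0\le k\le K$, define
\[
p_\circ^k=y^k:=(0,k/K),\qquad p_{(Q,\pm)}^k=\big(\pm(l\bmod2),\,2^{-j}l\big),\quad\text{where }l=\#(Q\cap[1,k]).
\]
Then $p_i^0=0$ and $\sum_{i\in I_0}\alpha_ip_i^k=y^k$. With $m^r=\frac12(y^{r-1}+y^r)$, put
\[
A_i^k(y)=\sum_{r=1}^k\ip{p_i^r-p_i^{r-1}}{y-m^r},\qquad\gamma_i=\max_kA_i^k .
\]
For fixed $i$, the affine function $A_i^k$ is determined by its slope $p_i^k$. Moreover, $\sum_i\alpha_iA_i^k(y)=\frac12|y|^2-\frac12|y-y^k|^2$.

Let $y=(s,t)$, let $y^k$ be a nearest point of the chain, and put $\varrho=|y-y^k|$. Then $\gamma_\circ(y)=A_\circ^k(y)$. For $i=(Q,\pm)$ and $p_i^{k'}\ne p_i^k$,
\[
A_i^{k'}(y)-A_i^k(y)\le|s|-2^{-j}\min_{r\in Q}|t-m_2^r| .
\]
So $\gamma_i(y)-A_i^k(y)\le\varrho$, and this difference vanishes unless $|t-m_2^r|<2^j\varrho$ for some $r\in Q$. At most $2K\varrho+2$ blocks of level $j$ have this property. If one does, then $\frac1{2K}\le|m_2^r-k/K|\le2^{j+1}\varrho$. Hence
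\[
\sum_{i\in I_0}\alpha_i\big(\gamma_i(y)-A_i^k(y)\big)\le\sum_{j\ge1:\ 2^{-j}\le4K\varrho}\frac{2\beta2^{-j}}K\,\varrho\,(2K\varrho+2)\le36\beta\varrho^2 .
\]
Since $36\beta<\frac12$, we obtain
\begin{equation}\label{chain}
\sum_{i\in I_0}\alpha_i\gamma_i(y)\le\tfrac12|y|^2,\qquad\text{with equality exactly at }y^0,\dots,y^K .
\end{equation}
At $y^k$, the only active slope of $\gamma_i$ is $p_i^k$. In particular, $\gamma_i(0)=0$ and $|\gamma_i(y)|\le\sqrt2\,|y|$.

\medskip\noindent\textbf{Step 2: closing the chain.}
For $i\in I_0$, let $Y_i=\{\pm\mathbf e_2\}\cup\{-\mathbf e_1+p_i^k/8:0\le k\le K\}$. Set $f_i(\pm\mathbf e_2)=\frac12$. At $p=-\mathbf e_1+p_i^k/8$, define $f_i$ by the identity of affine functions
\[
\ip yp-f_i(p)=-y_1-\tfrac12+\tfrac1{64}A_i^k(8(y+\mathbf e_1)).
\]
Then $g_i(y)=\max_{p\in Y_i}\{\ip yp-f_i(p)\}$ satisfies
\[
\tfrac12|y|^2-g_i(y)=\min\Big\{\tfrac12|y-\mathbf e_2|^2,\ \tfrac12|y+\mathbf e_2|^2,\ \tfrac12|y+\mathbf e_1|^2-\tfrac1{64}\gamma_i(8(y+\mathbf e_1))\Big\}.
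\]
If $|y+\mathbf e_1|>\frac12$, the third entry is positive. If $|y+\mathbf e_1|\le\frac12$, it is at most $\frac14$ and is strictly the smallest entry, for every $i$. By \eqref{chain}, $\sum_i\alpha_ig_i(y)\le\frac12|y|^2$, with equality exactly at $\pm\mathbf e_2$ and at the points $-\mathbf e_1+y^k/8$.

Evaluate this inequality at $\bar\xi=\sum_{i\in I_0}\alpha_i\xi_i$. We get $\frac12|\bar\xi|^2-\sum_{i\in I_0}\alpha_if_i(\xi_i)\le0$. Equality holds exactly for the \emph{top} tuple $(\mathbf e_2)_i$, the \emph{bottom} tuple $(-\mathbf e_2)_i$, and the \emph{chain} tuples $(-\mathbf e_1+p_i^k/8)_i$.

Add a last index $*$ with $\alpha_*=1$, $Y_*=\{0,2\mathbf e_1\}$ and $f_*=\frac12|\cdot|^2$. Let $I=I_0\cup\{*\}$, $Z=\bar\xi+\xi_*$ and
\[
H(\xi)=\tfrac12|Z|^2-\sum_{i\in I}\alpha_if_i(\xi_i)=\Big(\tfrac12|\bar\xi|^2-\sum_{i\in I_0}\alpha_if_i(\xi_i)\Big)+\ip{\bar\xi}{\xi_*}.
\]
Both terms on the right are nonpositive. So $H$ has exactly $K+5$ zeros: the top and bottom tuples with either value of $\xi_*$, and the chain tuples with $\xi_*=0$.

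The weights and the values of the $f_i$ are integer multiples of $2^{-7}K^{-2}$. The coordinates of the atoms are integer multiples of $(8K)^{-1}$. Therefore
\begin{equation}\label{gap}
H\le-2^{-21}K^{-6}\qquad\text{at every other tuple.}
\end{equation}

\medskip\noindent\textbf{Step 3: the source and the two problems.}
Let $\rho$ be uniform on $S=(S_-\cup S_+)\times[0,1]^{n-2}$, where
\[
S_-=\{-3\le x_1\le-1,\ -4\le x_2\le-\tfrac87x_1\},\qquad S_+=[1,3]\times[-1,0].
\]
Put $\lambda_i=\frac12(1-\lambda_1)\alpha_i$ and $\kappa=2\lambda_1/(1-\lambda_1)$. Fix $0<v<1/(10K)$. We define one problem for each $\tau\in\{v,2v\}$.

Let $\epsilon=(3v-2\tau)\kappa/(1+2\kappa)$, so that $|\epsilon|\le\kappa v$. In each $Y_i$, $i\in I_0$, move the atom $\mathbf e_2$ to $\mathbf e_2+\epsilon\mathbf e_1$ and give it the potential $\frac12(1+\epsilon^2)$. Let $H_\epsilon$ be the resulting function $H$. With $t_r=(r-\frac12)/K-\frac12$, define $h$ on $Y_\circ$ by
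\[
h(-\mathbf e_2)=0,\qquad h(-\mathbf e_1+y^k/8)=\tau+\frac1{8K}\sum_{r=1}^k(\tau-t_r),\qquad h(\mathbf e_2+\epsilon\mathbf e_1)=2\tau+2\epsilon .
\]
The function
\begin{equation}\label{objective}
\kappa\ip xZ+H_\epsilon(\xi)+\kappa h(\xi_\circ)
\end{equation}
is a positive multiple of $\Theta_{f'}(x,\xi)$ for suitable potentials $f'$. Its maximizer is therefore the optimal map for its own marginals.

On $S$, the function \eqref{objective} differs from $H$ by at most an absolute constant times $\kappa$. By \eqref{gap}, there is an absolute constant $c_1\in(0,\frac12)$ such that only the $K+5$ tuples of Step 2 can be maximizers when $\kappa\le c_1K^{-6}$. Given a small $\lambda_1$, we take the largest $L$ satisfying this inequality. Then $L\asymp\log(1/\lambda_1)$.

Divide \eqref{objective} by $\kappa$. Its values at the bottom, chain and top tuples with $\xi_*=0$ are
\[
u_-=-x_2,\qquad u_k=-x_1+\tau+\frac1{8K}\sum_{r=1}^k(x_2+\tau-t_r),\qquad u_+=x_2+2\tau+\epsilon(x_1+2).
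\]
The two values with $\xi_*=2\mathbf e_1$ are $u_-+2x_1$ and $u_++2x_1+2\epsilon/\kappa$.

On $S_-$ the maximizer has $\xi_*=0$. As $x_2$ increases, it runs through the bottom tuple, the chain tuples $0,\dots,K$, and the top tuple. Since $\sum_rt_r=0$, the changes occur on the lines
\[
x_2=x_1-\tau,\qquad x_2=t_r-\tau\quad(1\le r\le K),\qquad x_2=-\tfrac87x_1-\tau-\tfrac87\epsilon(x_1+2).
\]
On $S_+$ the maximizer has $\xi_*=2\mathbf e_1$, and it changes from bottom to top on the line
\[
x_2=-(3v-\tau)-\tfrac\epsilon2(x_1-2).
\]
Each of these lines crosses the full width of its component.

\medskip\noindent\textbf{Step 4: comparison of the two problems.}
The terms containing $\epsilon$ have mean zero across each component. Hence the area assigned to each chain tuple does not depend on $\tau$. The top tuple receives area $2\tau+2(3v-\tau)=6v$ in both problems, and the bottom tuple receives the rest. So the two target tuples differ only in the position of the top atom, which moves by at most $2\kappa v$. It follows that
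\[
0<\delta\le C\lambda_1v^2 .
\]

The strips $S_-\cap\{t_r-2v<x_2<t_r-v\}$ are disjoint and have area $2v$. On the $r$th strip, one problem uses chain tuple $r-1$ and the other uses chain tuple $r$. If $i=(Q,\pm)$ and $r\in Q$, the $i$th coordinates of these tuples are at least $\frac18$ apart. For $i$ of level $j$ we thus have $\|T_i-\tilde T_i\|_{L^2(\rho)}^2\ge c_22^jv$, with $c_2>0$ absolute. Summing over the levels,
\[
\sum_{i\in I}\lambda_i\|T_i-\tilde T_i\|_{L^2(\rho)}^4\ge\sum_{j=1}^L(1-\lambda_1)\beta4^{-j}\,(c_22^jv)^2\ge c_0\,\frac{\log(1/\lambda_1)}{\lambda_1}\,\delta .\qedhere
\]
\end{proof}

\end{document}
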